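# A short proof of the Broer–Reiner–Smith–Webb coinvariant theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broer, Reiner, Smith and Webb extended Springer's theorem on regular elements to relative invariants of arbitrary finite groups in any characteristic. We prove their main theorem with two short lemmas. The first restricts to a line, and the second averages against an element of trace one. The proof needs no completions, Brauer characters, finite equivariant resolutions or decomposition of the fibre. It also weakens their freeness hypothesis to a condition that is necessary and sufficient. We add short proofs of their other two principal theorems.

## 1. Statement and background

Let $k$ be any field, $V$ an $n$-dimensional $k$-vector space, $A=k[V]$, and $G\subset GL(V)$ a finite group. Let a finite group $C$ act linearly on $V$, commuting with $G$. Let $\Gamma$ be another finite group and $U$ a finite-dimensional $k[\Gamma\times G]$-module. We let $\Gamma$ act trivially on $V$, and $C$ trivially on $U$. All actions are on the left; the right actions in [1] are converted by inversion. Unadorned tensor products are over $k$. Put
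$$\Theta=\Gamma\times C,\qquad N=U\otimes A,\qquad M=N^G .$$

Let $R\subset A^G$ be a $C$-stable homogeneous Noether normalization. Thus $R=k[f_1,\dots,f_n]$ with the $f_i$ homogeneous and algebraically independent, and $A^G$ is finite over $R$. Then $N$ and its submodule $M$ are finitely generated graded $R$-modules with compatible $\Theta$-actions.

Fix $v\in V$ and set
$$\mathfrak m=\{r\in R: r(v)=0\},\qquad k_v=R/\mathfrak m,$$
$$\Phi=\{w\in \bar k\otimes V:\ r(w)=r(v)\text{ for all }r\in R\}.$$
So $\Phi$ is the set of geometric points of the fibre of $V\to\operatorname{Spec}R$ through $v$. The coordinate ring of this fibre, possibly non-reduced, is $A/\mathfrak mA$. As an $R$-module, $k$ means $k_0=R/R_+$.

Brackets denote classes in the Grothendieck group of finite-dimensional $k\Theta$-modules, with gradings forgotten. A class is $\ge0$ if it is the class of a module.

**Theorem 1.** *Suppose that $\Phi$ is $C$-stable and that*

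**(T)** *for each $w\in\Phi$, the order of the stabilizer $G_w$ is invertible in $k$.*

*Then*
$$\sum_{i\ge0}(-1)^i\,[\operatorname{Tor}^R_i(M,k)]=\big[(U\otimes A/\mathfrak mA)^G\big].$$

The main theorem of Broer, Reiner, Smith and Webb [1, Theorem 1.3.1] is the case where $G$ acts freely on $\Phi$.

### Previous results

Suppose $R=A^G$ and $U=kG$. With $C=1$, the result is due to Chevalley [2] and Shephard–Todd [3] in characteristic zero, and to Mitchell [4] in general. With $C$ coming from a regular element, it is due to Springer [5] in characteristic zero, and to Reiner–Stanton–Webb [6] in general. In these cases $M$ is free over $R$. A short argument for complex reflection groups, going back to Kostant [7], is presented in [8, §3.1].

In general $M$ is not free, and taking $G$-invariants is not exact. The only proof I know in this generality is that of [1]. Following Kostant and Borho–Kraft [9], it compares Tor at the origin with Tor at $v$, and then computes the latter.

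### What is new

We keep that plan and replace the arguments that carry it out.

| Task | In [1] | Here |
|---|---|---|
| Compare $0$ with $v$ | Construct a finite equivariant free resolution and filter its terms (§§2.3, 3.2) | One long exact sequence over $k[t]$ |
| Compute Tor at $v$ | Complete, commute completion with invariants and Tor, and decompose into local rings and orbits (§§3.3, 3.4) | One averaging map |
| Track $\Gamma$ and $C$ | Remove $\Gamma$ by Brauer theory, and follow $C$ through the decomposition (§§2.4, 3.1, 3.5) | No separate step |

The main simplification is that the isomorphism needed at $v$ is induced by the inclusion $M\subset N$, so it is automatically equivariant. To prove it bijective, we may use an inverse that ignores both $\Theta$ and the grading.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 reprove Theorem 1.2.1, Corollary 1.2.2 and Theorem 1.1.1 of [1]. Two statements go beyond [1]: condition (T) is sufficient and necessary (§5), and Springer's theorem holds for every finite group as a sequence of inequalities (Theorem 2). No result of [1] is assumed.

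## 2. Proof of Theorem 1

We use the formal properties of Tor and three textbook facts [10, 11].

- **(a)** Every maximal ideal of $A^G$ consists of the invariants vanishing at some point of $\bar k\otimes V$. This is lying over together with the Nullstellensatz.
- **(b)** The polynomial ring $A$ is free over $R$, because it is Cohen–Macaulay.
- **(c)** $\operatorname{Tor}^R_i(-,k)=0$ for $i>n$, by the Koszul resolution of $k$.

If $\Theta$ acts compatibly on $R$-modules $X$ and $Y$, it acts on $\operatorname{Tor}^R_i(X,Y)$ by functoriality. Concretely, it acts diagonally on the bar complex $X\otimes R^{\otimes\bullet}\otimes Y$. Hence equivariant maps and short exact sequences induce equivariant maps and long exact sequences.

Since $\Phi$ is $C$-stable, we have
$$(\theta r)(v)=r(v)\qquad(\theta\in\Theta,\ r\in R).\tag{1}$$

### Restricting to a line

The first lemma uses only (1), and not (T). It does not need $R$ to be polynomial, so it also applies to $R=A^G$. It is a universal coefficient argument, and gives an equivariant form of "consecutive cancellation" of Betti numbers (compare [12]).

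**Lemma 1.** *For each $m\ge0$ there is a quotient $k\Theta$-module $Z_m$ of $\operatorname{Tor}^R_{m+1}(M,k)$ such that*
$$\sum_{i=0}^m(-1)^i[\operatorname{Tor}^R_i(M,k)]=\sum_{i=0}^m(-1)^i[\operatorname{Tor}^R_i(M,k_v)]+(-1)^m[Z_m].$$

*Proof.* Make $k[t]$ a graded $R$-algebra by $r\mapsto r(tv)$. Applying (1) to homogeneous elements shows that this map is constant on $\Theta$-orbits. So the trivial action of $\Theta$ on $k[t]$ is compatible with it.

Put $T_i=\operatorname{Tor}^R_i(M,k[t])$, with $T_{-1}=0$. This is a finitely generated graded $k[t]$-module, because $M$ has a resolution by finitely generated graded free modules. The action of $\Theta$ on $T_i$ preserves degrees and commutes with $t$.

For $\alpha\in\{0,1\}$, the sequence $0\to k[t]\xrightarrow{\,t-\alpha\,}k[t]\to k_{\alpha v}\to0$ gives exact sequences of $k\Theta$-modules
$$0\to\operatorname{coker}(t-\alpha\mid T_i)\to\operatorname{Tor}^R_i(M,k_{\alpha v})\to\ker(t-\alpha\mid T_{i-1})\to0.\tag{2}$$

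Write $Y=T_i$, and choose $d$ such that $t:Y_j\to Y_{j+1}$ is bijective for all $j\ge d$. Considering top-degree components shows that $t-\alpha$ induces a bijection $Y/Y_{<d}\to Y/Y_{\le d}$. By the snake lemma, $t-\alpha:Y\to Y$ has the same kernel and cokernel as its restriction $Y_{<d}\to Y_{\le d}$, which is a map of finite-dimensional modules. Therefore
$$[\operatorname{coker}(t-\alpha\mid Y)]-[\ker(t-\alpha\mid Y)]=[Y_{\le d}]-[Y_{<d}],\tag{3}$$
and this does not depend on $\alpha$.

The map $t-1$ is injective on every $T_i$, as one sees from the lowest-degree component of an element. Put $Z_i=\ker(t\mid T_i)$, which by (2) is a quotient of $\operatorname{Tor}^R_{i+1}(M,k)$. Now (2) and (3) give
$$[\operatorname{Tor}^R_i(M,k)]=[T_i/tT_i]+[Z_{i-1}]=[\operatorname{Tor}^R_i(M,k_v)]+[Z_i]+[Z_{i-1}].$$
The alternating sum telescopes. ∎

### Averaging

Write $\operatorname{Tr}(a)=\sum_{g\in G}g(a)$. Elements of trace one are the classical substitute for $1/|G|$ in the Galois theory of rings [13]. For their role in invariant theory, see [14].

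**Lemma 2.** *Assume (T). For every $i$, the inclusion $\iota:M\to N$ induces an isomorphism of $k\Theta$-modules*
$$\operatorname{Tor}^R_i(M,k_v)\cong\operatorname{Tor}^R_i(N,k_v)^G .$$

*Proof.* We first show that the ideal $\operatorname{Tr}(A)+\mathfrak mA^G$ is all of $A^G$. If not, then by (a) it vanishes at some point $w$. This point lies in $\Phi$, since $\mathfrak m$ vanishes there. The expression
$$\operatorname{Tr}(a)(w)=|G_w|\sum_{w'\in Gw}a(w')\tag{4}$$
is then zero for all $a\in A$, and by linearity for all $a\in\bar k\otimes A$. Taking a polynomial equal to $1$ at $w$ and $0$ on the rest of $Gw$ contradicts (T).

So there is $a\in A$ with $s:=\operatorname{Tr}(a)\in1+\mathfrak mA^G$. Define an $R$-linear map
$$\rho:N\to M,\qquad \rho(y)=\sum_{g\in G}g(ay).$$
Then
$$\rho\iota=s\ \text{ on }M,\qquad \iota\rho=\sum_{g\in G} g(a)\,g\ \text{ on }N.$$

Apply the $R$-linear functor $H=\operatorname{Tor}^R_i(-,k_v)$. Its values are killed by $\mathfrak m$, so $s$ acts as the identity on $H(M)$ and $H(N)$. The first identity shows that $H(\iota)$ is injective. Its image lies in $H(N)^G$, since $g\iota=\iota$. For $z\in H(N)^G$, the second identity gives
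$$H(\iota)H(\rho)z=\sum_g g(a)\,z=sz=z .$$
So the image is exactly $H(N)^G$. Finally, $H(\iota)$ is $\Theta$-equivariant because $\iota$ is. ∎

### Conclusion

By (b), $N$ is free over $R$. So Lemma 2 gives $\operatorname{Tor}^R_i(M,k_v)=0$ for $i>0$, and
$$\operatorname{Tor}^R_0(M,k_v)\cong(N/\mathfrak mN)^G=(U\otimes A/\mathfrak mA)^G.$$
Apply Lemma 1 with $m=n$. By (c), its left side is the full alternating sum, and $Z_n=0$. This proves Theorem 1. ∎

## 3. Regular elements

In this section and the next, $R=A^G$, which need not be polynomial. Write
$$\chi_m=\sum_{i=0}^m(-1)^i[\operatorname{Tor}^R_i(M,k)].$$

**Theorem 2.** *Let $v\in V$ have trivial stabilizer in $G$, and let $c\in G$ satisfy $cv=\zeta v$, where $\zeta\in k^\times$ has the same order as $c$. Let $C=\langle c\rangle$, with $c$ acting on $R$ and $M$ by $\zeta^j$ in degree $j$. Let $[U]$ be the class of the restriction of $U$ from $\Gamma\times G$ to $\Gamma\times C$. Then*
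$$(-1)^m(\chi_m-[U])\ge0\qquad\text{for all }m\ge0,$$
*with equality if $\operatorname{Tor}^R_{m+1}(M,k)=0$. In particular, if $A^G$ is polynomial, the full alternating sum equals $[U]$.*

The condition on the order of $\zeta$ is automatic for $v\ne0$. The last assertion is [1, Theorem 1.2.1]. There $v$ may be defined over an extension of $k$. This makes no difference, since extension of scalars commutes with invariants and Tor, and is injective on Grothendieck groups [15, §14.6].

*Proof.* Condition (1) holds because $r(\zeta v)=r(cv)=r(v)$ for $r\in R$. By Lemma 1, it suffices to show that $\operatorname{Tor}^R_i(M,k_v)$ is $U$ for $i=0$ and vanishes for $i>0$. We use the averaging matrix from the usual proof of Hilbert's Theorem 90.

View $M$ as the module of polynomial maps $f:V\to U$ satisfying $f(gx)=gf(x)$ identically in $x$. Choose $a\in A$ equal to $1$ at $v$ and $0$ on the rest of $Gv$. Let $g_U$ be the action of $g$ on $U$, and put
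$$P(x)=\sum_{g\in G}a(g^{-1}x)\,g_U\ \in\operatorname{End}(U)\otimes A .$$
Then $P(v)=1$ and $P(gx)=g_UP(x)$. Hence $s=(\det P)^{|G|}$ lies in $R$, and $s(v)=1$.

The matrix $P$ is invertible over $A[1/s]$. For $f\in U\otimes A[1/s]$, the map $Pf$ is equivariant exactly when $f(gx)=f(x)$ for all $g$. So $P$ gives an isomorphism
$$U\otimes R[1/s]\cong M[1/s].$$

Inverting $s$ does not change $\operatorname{Tor}^R_i(M,k_v)$, since $s$ acts on it as $1$. So this group vanishes for $i>0$. Since $P(v)=1$, evaluation at $v$ is an isomorphism $M\otimes_Rk_v\to U$. It commutes with $\Gamma$, and it commutes with $c$ because $f(\zeta v)=f(cv)=c_Uf(v)$. ∎

**Cyclic sieving** ([1, Corollary 1.2.2]). Suppose $A^G$ is polynomial and $H$ is a subgroup of $G$. Take $U=k[G/H]$, with $\Gamma=N_G(H)/H$ acting by $\gamma\cdot gH=g\gamma^{-1}H$. The map $f\mapsto\sum_{gH}gH\otimes gf$ identifies $A^H$ equivariantly with $M$. Theorem 2 gives
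$$\sum_i(-1)^i[\operatorname{Tor}_i^R(A^H,k)]=\big[k[G/H]\big].$$
The quotient of the Hilbert series of $A^H$ by that of $A^G$ is the polynomial
$$X(t)=\sum_{i,j}(-1)^i\dim\operatorname{Tor}^R_i(A^H,k)_j\,t^j,$$
and $c$ acts on the degree $j$ part of Tor by $\zeta^j$. Let $\hat\zeta$ be a complex lift of $\zeta$. Comparing Brauer characters at $c^l$ shows that $X(\hat\zeta^{\,l})$ is the number of cosets fixed by $c^l$.

## 4. The Chevalley-type theorem

Here $C=1$, and $K$ is the fraction field of $R=A^G$. The following is [1, Theorem 1.1.1]. In (iii), the exponent of $t$ is the internal degree, as in the proof and in Example 1.1.2 of [1].

**Theorem 3.**

(i) *For all $m\ge0$ we have $(-1)^m(\chi_m-[U])\ge0$. Equality holds if and only if $\operatorname{Tor}^R_i(M,k)=0$ for all $i>m$. For $m=0$, this means that $M$ is free.*

(ii) *If $M$ is free, then $K\otimes U$ has a $K\Gamma$-filtration with successive factors $K\otimes(M/R_+M)_j$, for $j=0,1,\dots$.*

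(iii) *For each simple $k\Gamma$-module $S$, the series of composition multiplicities*
$$\sum_{i,j}(-1)^i\,[\operatorname{Tor}^R_i(M,k)_j:S]\,t^j$$
*lies in $\mathbb Q(t)$, is regular at $t=1$, and has value $[U:S]$ there.*

*Proof.* The first step is as in [1]. The normal basis theorem gives $K\otimes_RA=k(V)\cong KG$, so as $K\Gamma$-modules
$$K\otimes_RM\cong(U\otimes KG)^G\cong K\otimes U.\tag{5}$$

We now remove $\Gamma$ with an idempotent. Given $S$, choose an idempotent $e\in k\Gamma$ such that $k\Gamma e$ is the projective cover of $S$. The exact functor $X\mapsto eX$ kills every simple module except $S$. Thus $[X:S]=\dim eX/\dim eS$ for all finite-dimensional $X$.

The graded $R$-module $E=eM$ is a direct summand of $M$, and $\operatorname{Tor}^R_i(E,k)=e\operatorname{Tor}^R_i(M,k)$. By (5), its rank is $r=\dim eU$. Let $F_\bullet$ be its ordinary minimal graded free resolution, so that $F_i\cong R\otimes\operatorname{Tor}^R_i(E,k)$.

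(i) Let $\Omega$ be the image of $F_{m+1}\to F_m$. Counting ranks gives
$$\sum_{i=0}^m(-1)^i\dim\operatorname{Tor}^R_i(E,k)-r=(-1)^m\operatorname{rank}\Omega .$$
Since $\Omega$ is torsion-free, its rank is zero exactly when $\Omega=0$. By minimality, this means $F_i=0$ for all $i>m$. Now let $S$ vary.

(ii) Let $M^{(j)}$ be the $R$-submodule of $M$ generated by the elements of degree at most $j$. Multiplication gives a $\Gamma$-map $R\otimes(M/R_+M)_j\to M^{(j)}/M^{(j-1)}$. A homogeneous basis of $M$ shows that it is bijective. Apply $K\otimes_R-$ and use (5).

(iii) Write $h_X(t)$ for the Hilbert series of $X$. Since $F_i$ lives in degrees $\ge i$, we may take Euler characteristics degree by degree. This shows that the series in (iii), multiplied by $\dim eS$, equals $h_E/h_R$. This quotient is rational by the Hilbert–Serre theorem.

Choose a graded free submodule $F\subset E$ of rank $r$, and a nonzero homogeneous $b\in R$ with $bE\subset F$. Since $E$ is torsion-free,
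$$h_F(t)\le h_E(t)\le t^{-\deg b}\,h_F(t)\qquad(0<t<1).$$
The quotient $h_F/h_R$ is a sum of $r$ powers of $t$. Hence the rational function $h_E/h_R$ tends to $r$ as $t\to1^-$, which proves (iii). ∎

## 5. Condition (T) is necessary

Return to a Noether normalization $R$, and take $\Gamma=C=1$.

**Proposition 4.** *If the identity of Theorem 1 holds for every $U$, then (T) holds.*

*Proof.* The left side of the identity is $\operatorname{rank}_RM$, which by (5) equals $\dim U\cdot\operatorname{rank}_RA^G$. So the left exact functor $U\mapsto(U\otimes A/\mathfrak mA)^G$ has dimension additive on short exact sequences, and is therefore exact.

Apply it to the augmentation $kG\to k$. The invariants in $kG\otimes A/\mathfrak mA$ are the sums $\sum_g g\otimes g(a)$. Hence $\operatorname{Tr}(a)\equiv1\pmod{\mathfrak mA}$ for some $a\in A$. Evaluating at $w\in\Phi$ and using (4) shows that $|G_w|\ne0$ in $k$. ∎

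**Remark.** It follows that the fibre in [1, Theorem 1.3.1] must be understood geometrically, as we have done, and not as its set of $k$-points. For example, let $k=\mathbb F_4$ and $\omega\in k\setminus\mathbb F_2$. Let $G$ swap the coordinates $x,y$ of $k^2$, and take
$$R=k\big[\,xy(x+y),\ (x+y)^6+\omega x^3y^3\,\big],\qquad v=(1,0).$$
The $G$-fixed points of $\Phi$ are the points $(z,z)$ with $\omega z^6=1$, and none of these is defined over $k$. So $G$ acts freely on the $k$-points of the fibre, but by Proposition 4 the identity fails for some $U$.
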